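# Order preservation for stochastic functional differential equations with jumps: a proof by last exit times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Huang–Wang comparison theorem for multidimensional stochastic functional differential equations with jumps and random, non-Lipschitz coefficients. Looking at the last time a coordinate was correctly ordered gives a pathwise inequality, and this reduces comparison to the textbook uniqueness estimate. The proof uses no Itô or Tanaka formula, no local time and no approximation. We also prove the converse without Itô's formula. In doing so we remove two of its hypotheses and correct one of its assertions, which is false for discontinuous segments.

## 1. Setting and results

Fix $r_0\ge0$. Let $\mathscr C$ be the space of càdlàg maps $\xi:[-r_0,0]\to\mathbb R^d$, with norm $\|\xi\|=\sum_i\sup_\theta|\xi^i(\theta)|$. We write $\mathscr C_\infty$ for this normed space and $\mathscr C_p$ for $\mathscr C$ with the topology of pointwise convergence. Inequalities, minima, and positive and negative parts are taken coordinatewise and pointwise.

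For a càdlàg path $f$, put $f_t(\theta)=f(t+\theta)$. The segment $f_{t-}$ is $f_t$ with its value at $0$ replaced by $f(t-)$.

On a filtered probability space satisfying the usual conditions, let $B$ be an $m$-dimensional Brownian motion. Let $N$ be an independent Poisson random measure on $(0,\infty)\times E$ with $\sigma$-finite intensity $dt\,\nu(dz)$. Consider

$$
\begin{aligned}
dX(t)&=b(t,X_t)\,dt+\sigma(t,X_t)\,dB(t)+\int_E\gamma(t,X_{t-},z)\,N(dt,dz),\\
d\bar X(t)&=\bar b(t,\bar X_t)\,dt+\bar\sigma(t,\bar X_t)\,dB(t)+\int_E\bar\gamma(t,\bar X_{t-},z)\,N(dt,dz).
\end{aligned}
$$

The coefficients may be random. They are progressively measurable, and the jump coefficients are predictable, as usual. (Predictability is implicit in [HW], which uses the compensation formula.) We write $\sigma^i$ for the $i$-th row of $\sigma$.

A *solution from time $s$* is a càdlàg adapted process with an $\mathscr F_s$-measurable initial segment that satisfies the integrated equation on $[s,\infty)$. The integral against $N$ is an ordinary, absolutely convergent integral. No moments are assumed.

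Let $\rho:[0,\infty)\to[0,\infty)$ be continuous, increasing and concave, positive on $(0,\infty)$, and such that
$$\rho(0)=0,\qquad \int_0^1\frac{dv}{\rho(v)}=\infty .$$
This covers the functions $\rho(v)=v\,u(v)$ of [HW]. The standing assumptions of [HW] imply that both triples of coefficients satisfy the following.

**(A1)** There is a continuous function $K$ such that a.s., for all $t,\xi,\eta$,
$$
|b(t,\xi)-b(t,\eta)|^2+|\sigma(t,\xi)-\sigma(t,\eta)|^2+\sum_{p=1,2}\|\gamma(t,\xi,\cdot)-\gamma(t,\eta,\cdot)\|_{L^p(\nu)}^2\le K(t)\,\rho(\|\xi-\eta\|^2).
$$

**(A2)** For each $T$, $\sup_{t\le T}(|b(t,0)|+|\sigma(t,0)|)$ is a.s. bounded by a constant.

The order conditions are as follows.

**(C1)** A.s., $b^i(t,\xi)\le\bar b^i(t,\bar\xi)$ for all $i,t$ and all $\xi\le\bar\xi$ with $\xi^i(0)=\bar\xi^i(0)$.

**(C2)** A.s., $\sigma^i(t,\xi)=\bar\sigma^i(t,\bar\xi)$ for all $i,t$ and all $\xi,\bar\xi$ with $\xi^i(0)=\bar\xi^i(0)$.

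**(C3)** For $\nu\otimes\mathbb P$-a.e. $(z,\omega)$, we have $\xi^i(0)+\gamma^i(t,\xi,z)\le\bar\xi^i(0)+\bar\gamma^i(t,\bar\xi,z)$ for all $i,t$ and all $\xi\le\bar\xi$.

**Theorem 1 (comparison).** *Assume (C1)–(C3), and assume (A1) for $(b,\sigma,\gamma)$. If $X,\bar X$ are solutions from time $s$ and $X_s\le\bar X_s$ a.s., then a.s. $X(t)\le\bar X(t)$ for all $t\ge s$.*

**Theorem 2 (converse).** *Assume (A1) and (A2) for both equations. Suppose that for every $s\ge0$ and all deterministic continuous $\xi\le\bar\xi$, there are solutions from time $s$ with these initial segments such that $X\le\bar X$ a.s.*

* (I) *If a.s. $b,\bar b$ are continuous on $[0,\infty)\times\mathscr C_p$, then (C1) holds.*
* (II) *If a.s. $\sigma,\bar\sigma$ are continuous on $[0,\infty)\times\mathscr C_\infty$, then (C2) holds for continuous $\xi,\bar\xi$. If they are a.s. continuous on $[0,\infty)\times\mathscr C_p$, then (C2) holds for all $\xi,\bar\xi$.*
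* (III) *If $\nu\otimes\mathbb P$-a.e. $\gamma,\bar\gamma$ are continuous on $[0,\infty)\times\mathscr C_p$, then (C3) holds.*

## 2. Earlier work and what is new

Comparison for systems of ordinary differential equations goes back to Müller [M] and Kamke [K]. For scalar diffusions it goes back to Skorokhod and Yamada; see Ikeda and Watanabe [IW].

For equations with jumps but no delay, necessary and sufficient conditions were found by Peng and Zhu [PZ] in dimension one. Zhu [Z] treated all dimensions, for Lipschitz coefficients and finite $\nu$, using a viscosity-solution criterion for viability. With delay, Bao and Yuan [BY] treated scalar equations with jumps, and Chueshov and Scheutzow [CS] treated systems without jumps using stochastic flows.

The result in the present generality is due to Huang and Wang [HW], and I know of no other proof in this generality. They apply Itô's formula to $\psi_n(X^i-\bar X^i)^2$, where $\psi_n$ is a smooth approximation of $x^+$. They estimate the drift, second-order, martingale and jump terms separately, absorb three suprema into the left side, and let $n\to\infty$. Their converse uses a comparison of generators and three families of test functions.

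Later work on distribution-dependent equations without jumps either uses the same smoothing [HLW], or first treats strictly ordered drifts and then passes to a limit [HY].

The contributions of this paper are these.

1. **A simpler proof of the main theorem.** Theorem 1 contains [HW, Theorem 1.1] in full. The pathwise inequality (1) below replaces the smoothing, Itô's formula and the estimates of the resulting terms. What remains is the usual proof of uniqueness.
2. **A simpler proof of the converse, under fewer hypotheses.** The drift and diffusion conditions both follow from one inequality, (6). Compared with [HW, Theorem 1.2], part (I) no longer needs a uniform integrability condition on small jumps, and part (II) no longer needs continuity of $\gamma,\bar\gamma$.
3. **A correction.** [HW, Theorem 1.2(II)] asserts (C2) for all càdlàg segments when $\sigma,\bar\sigma$ are continuous only in the uniform norm. Section 6 shows that this is false. It is the only assertion of [HW, Theorems 1.1 and 1.2] not proved here.

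The intermediate path $X\wedge\bar X$ already appears in [HW]. Last exit times are a classical device for differential inequalities and in Skorokhod's reflection problem. Small-time expansions are a familiar source of necessary conditions for invariance; see for example [ABI].

## 3. Standard tools

We use the $L^2$ isometry and Doob's $L^2$ inequality for integrals against $B$ and $\tilde N=N-dt\,\nu$. We also use two elementary facts.

**(F1)** *A.s., the process $\int H\,dB$ is constant on every interval on which $H$ vanishes* [RY, Proposition IV.1.13].

To see this, start the integral at a rational time $q$ and stop it at $\inf\{t:\int_q^t|H|^2dr>0\}$. The stopped integral is zero by the isometry, and there are only countably many $q$.

**(F2)** *A.s., $N$ has at most one point at each time. For predictable $f\ge0$,*
$$\mathbb E\int f\,dN=\mathbb E\int f\,dt\,d\nu .$$

In particular, a predictable set a.s. contains no point of $N$ if and only if it is $dt\otimes\nu\otimes\mathbb P$-null. By stopping, $\int f\,dN$ is a.s. finite on bounded time intervals whenever $\int f\,dt\,d\nu$ is.

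## 4. Proof of Theorem 1

Put $Z=X-\bar X$ and $Y=X\wedge\bar X$. Then $X-Y=Z^+$ and $\bar X-Y=Z^-\ge0$. Define

$$
\begin{aligned}
R(t)={}&\int_s^t[b(r,X_r)-b(r,Y_r)]\,dr+\int_s^t[\sigma(r,X_r)-\sigma(r,Y_r)]\,dB(r)\\
&+\int_{(s,t]\times E}[\gamma(r,X_{r-},z)-\gamma(r,Y_{r-},z)]\,N(dr,dz).
\end{aligned}
$$

These integrals exist by (A1). We have $Z=Z(s)+R+Q$, where

$$
\begin{aligned}
Q(t)={}&\int_s^t[b(r,Y_r)-\bar b(r,\bar X_r)]\,dr+\int_s^t[\sigma(r,Y_r)-\bar\sigma(r,\bar X_r)]\,dB(r)\\
&+\int_{(s,t]\times E}[\gamma(r,Y_{r-},z)-\bar\gamma(r,\bar X_{r-},z)]\,N(dr,dz).
\end{aligned}
$$

The order conditions will dispose of $Q$, and (A1) will control $R$.

**Step 1: a pathwise inequality.** We claim that a.s., for all $i$ and all $t\ge s$,
$$
Z^i(t)^+\le 2\sup_{s\le r\le t}|R^i(r)|. \tag{1}
$$

Since $Y_{r-}\le\bar X_{r-}$, (C3) and (F2) show that a.s.
$$
\Delta Q^i(r)\le\bar X^i(r-)-Y^i(r-)=Z^i(r-)^-\qquad\text{for all }r>s. \tag{2}
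$$

Fix a sample point outside the exceptional null sets, and let
$$g=\sup\{r\in[s,t]:Z^i(r)\le0\}.$$
The set contains $s$. We are arguing path by path, so it does not matter that $g$ is not a stopping time.

For $r\in(g,t]$ we have $Z^i(r)>0$, so $Y^i(r)=\bar X^i(r)$. We also have $Z^i(r-)\ge0$ and $Y_r\le\bar X_r$. Hence on this interval:

* the drift of $Q^i$ is nonpositive, by (C1);
* the Brownian part of $Q^i$ is constant, by (C2) and (F1);
* the jumps of $Q^i$ are nonpositive, by (2).

Thus $Q^i(t)\le Q^i(g)$, that is,
$$
Z^i(t)\le Z^i(g)+R^i(t)-R^i(g). \tag{3}
$$

If $Z^i(g)\le0$, this gives (1). Otherwise $g>s$ and $Z^i(g-)\le0$, so (2) gives
$$Z^i(g)=Z^i(g-)+\Delta Q^i(g)+\Delta R^i(g)\le\Delta R^i(g).$$
Then (3) yields $Z^i(t)\le R^i(t)-R^i(g-)$, and (1) holds again.

**Step 2: the uniqueness estimate.** Let
$$\Phi(t)=\sum_i\sup_{s\le r\le t}Z^i(r)^+,\qquad \tau=\inf\{t\ge s:\Phi(t)\ge1\},\qquad f(t)=\mathbb E\,\Phi(t\wedge\tau)^2 .$$
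Since $Z^+=0$ on $[s-r_0,s]$, both $\|X_r-Y_r\|$ and $\|X_{r-}-Y_{r-}\|$ are at most $\Phi(r)$.

Fix $T>s$. Writing $N=\tilde N+dr\,\nu$ splits $R$ into two time integrals and two local martingales, which match the four terms of (A1). Stop at $\tau$. Apply Cauchy–Schwarz to the time integrals, and Doob's inequality and the isometry to the martingales. By (1), there is a constant $C$ such that for $s\le t\le T$,
$$
f(t)\le4d^2\,\mathbb E\sup_{s\le r\le t\wedge\tau}|R(r)|^2\le C\,\mathbb E\int_s^{t\wedge\tau}\rho(\Phi(r)^2)\,dr .
$$
The right side is at most $C(T-s)\rho(1)$, so $f$ is bounded. Jensen's inequality now gives
$$f(t)\le C\int_s^t\rho(f(r))\,dr.$$

We finish with Osgood's argument. For $\varepsilon>0$, put $F(t)=\varepsilon+C\int_s^t\rho(f(r))\,dr$. Then $f\le F$ and $F'\le C\rho(F)$ a.e., so
$$\int_\varepsilon^{F(T)}\frac{dv}{\rho(v)}\le C(T-s).$$
Since $F(T)\ge f(T)$, letting $\varepsilon\downarrow0$ forces $f(T)=0$.

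Thus $\Phi(T\wedge\tau)=0$ a.s. By right-continuity, $\Phi(\tau)\ge1$ when $\tau<\infty$. Hence $\tau>T$ and $\Phi(T)=0$ a.s. As $T$ is arbitrary, $X\le\bar X$. ∎

## 5. Proof of Theorem 2

**Step 1: reduction to fixed continuous segments.** It suffices to verify each condition for a fixed $i$, a fixed continuous pair $\xi\le\bar\xi$, and almost every fixed time $s$. The null set may depend on all of these.

To see this, put $\theta_k=-kr_0/n$ for $0\le k\le n$, and $\theta_{-1}=0$. For $\xi\in\mathscr C$, let $\pi_n\xi$ be the piecewise linear function with value $\lfloor n\xi(\theta_{k-1})\rfloor/n$ at $\theta_k$. The maps $\pi_n$ have countable range. They preserve the relations $\xi\le\bar\xi$ and $\xi^i(0)=\bar\xi^i(0)$.

Up to an error of $1/n$ in each coordinate, $\pi_n\xi(\theta)$ is a convex combination of values of $\xi$ at points of $[\theta,\theta+2r_0/n]$. So $\pi_n\xi\to\xi$ pointwise, and uniformly if $\xi$ is continuous. We may therefore discard countably many null sets, using a countable dense set of times for each ordered pair of these polygons, and then pass to the limit by the assumed continuity.

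Finally, ordered pairs suffice for (C2), as in [HLW]. If $\xi^i(0)=\bar\xi^i(0)$, the ordered case gives
$$\sigma^i(t,\xi)=\bar\sigma^i(t,\xi\vee\bar\xi)=\sigma^i(t,\bar\xi)=\bar\sigma^i(t,\bar\xi).$$

Now fix $i$ and continuous $\xi\le\bar\xi$. For the ordered solutions from time $s$, put $D=\bar X^i-X^i$. Then
$$
0\le D(t)=D(s)+\int_s^t\beta\,dr+\int_s^tH\,dB+\int_{(s,t]\times E}\delta\,dN, \tag{4}
$$
where
$$
\begin{aligned}
\beta(r)&=\bar b^i(r,\bar X_r)-b^i(r,X_r),\\
H(r)&=\bar\sigma^i(r,\bar X_r)-\sigma^i(r,X_r),\\
\delta(r,z)&=\bar\gamma^i(r,\bar X_{r-},z)-\gamma^i(r,X_{r-},z).
\end{aligned}
$$
The initial segments are uniformly continuous and the solutions are right-continuous at $s$. Therefore
$$
X_r,\ X_{r-}\to\xi\quad\text{and}\quad\bar X_r,\ \bar X_{r-}\to\bar\xi\qquad\text{uniformly, as }r\downarrow s. \tag{5}
$$

**Step 2: proof of (III).** At each point $(r,z)$ of $N$ with $r>s$, we have $D(r-)+\delta(r,z)=D(r)\ge0$. By (F2) and Fubini's theorem, for $\nu\otimes\mathbb P$-a.e. $(z,\omega)$ the inequality $D(r-)+\delta(r,z)\ge0$ holds for a.e. $r>s$. Let $r\downarrow s$ along such times. By (5), the limit is the inequality of (C3) at $(s,\xi,\bar\xi)$.

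**Step 3: jumps are negligible at almost every starting time.** From now on assume $\xi^i(0)=\bar\xi^i(0)$, so that $D(s)=0$. Define
$$
V(t)=\int_{(0,t]\times E}\big(|\gamma(r,\xi,z)|+|\bar\gamma(r,\bar\xi,z)|\big)\,N(dr,dz).
$$
This process is finite. Indeed, the corresponding integral along solutions from time $0$ is finite, and the difference is controlled by (A1) and (F2).

A nondecreasing pure jump function has derivative zero almost everywhere, by Lebesgue's differentiation theorem. By Fubini's theorem, almost every $s$ therefore satisfies
$$V(s+h)-V(s)=o(h)\quad\text{a.s., as }h\downarrow0.$$
Fix such an $s$. For $0<h\le1$ put $\tau_h=\tau\wedge(s+h)$, where now
$$
\tau=\inf\big\{t>s:\ |X(t)-X(s)|+|\bar X(t)-\bar X(s)|>1\ \text{ or }\ V(t)-V(s)>t-s\big\}.
$$
This is a stopping time, and $\tau>s$ a.s. On $[s,\tau_1)$ the segments are bounded by a constant. By (A1) and (A2), so are $\beta$ and $H$.

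Take the left limit at $\tau_h$ in (4). This gives
$$
0\le\int_s^{\tau_h}\beta\,dr+M_h+J_h, \tag{6}
$$
where
$$M_h=\int_s^{\tau_h}H\,dB,\qquad J_h=\int_{(s,\tau_h)\times E}|\delta|\,dN .$$

We claim that $\mathbb EJ_h=o(h)$. By the triangle inequality, (F2) and (A1),
$$
\mathbb EJ_h\le\mathbb E\big[V(\tau_h-)-V(s)\big]+C\,\mathbb E\int_s^{\tau_h}\Big(\rho(\|X_{r-}-\xi\|^2)^{1/2}+\rho(\|\bar X_{r-}-\bar\xi\|^2)^{1/2}\Big)dr .
$$
By the definition of $\tau$, both random variables on the right are at most a constant times $h$. Both are a.s. $o(h)$, the first by the choice of $s$ and the second by (5). Bounded convergence proves the claim.

**Step 4: proof of (I).** By (5) and the continuity of $b,\bar b$, we have $\beta(r)\to\beta(s)$ a.s. as $r\downarrow s$. The event $A=\{\beta(s)<0\}$ belongs to $\mathscr F_s$, so $\mathbb E[1_AM_h]=0$.

Multiply (6) by $1_A/h$, take expectations and let $h\downarrow0$. We obtain $\mathbb E[1_A\beta(s)]\ge0$. Hence $\beta(s)\ge0$ a.s., which is (C1) at $(s,\xi,\bar\xi)$.

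**Step 5: proof of (II).** By (6) and the boundedness of $\beta$, we have $\mathbb EM_h^-=O(h)$. By (5) and the continuity of $\sigma,\bar\sigma$, we have $H(r)\to H(s)$ a.s. as $r\downarrow s$.

Put $G_h=H(s)\cdot(B(s+h)-B(s))$. The isometry and bounded convergence give
$$
\mathbb E|M_h-G_h|^2=\mathbb E\int_s^{s+h}|1_{\{r<\tau\}}H(r)-H(s)|^2\,dr=o(h).
$$
Given $\mathscr F_s$, the variable $G_h$ is centred Gaussian with variance $h|H(s)|^2$. Therefore
$$
\sqrt{\frac h{2\pi}}\;\mathbb E|H(s)|=\mathbb EG_h^-\le\mathbb EM_h^-+\mathbb E|M_h-G_h|=o(\sqrt h).
$$
So $H(s)=0$ a.s., which is (C2) at $(s,\xi,\bar\xi)$. ∎

## 6. Why part (II) needs correcting

Take $r_0>0$, $d=m=1$, $b=\bar b=0$, $\gamma=\bar\gamma=0$, and
$$\sigma(t,\xi)=\bar\sigma(t,\xi)=\xi(0)-\xi(0-).$$
This coefficient is measurable, linear and Lipschitz for the uniform norm. So all the regularity hypotheses of [HW, Theorem 1.2(II)] hold.

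Any solution from time $s$ is continuous on $[s,\infty)$. Hence $\sigma(t,X_t)=0$ for $t>s$, and the unique solution is $X(t)=X(s)$. The equations are therefore order-preserving, for all random càdlàg initial segments.

However, the càdlàg segments $\xi=1_{\{0\}}$ and $\bar\xi\equiv1$ agree at $0$, while
$$\sigma(t,\xi)=1\ne0=\bar\sigma(t,\bar\xi).$$
So (C2) fails. The argument in [HW] uses $\|X_t-\xi\|\to0$ as $t\downarrow s$, which fails when $\xi$ has a jump.

When $r_0=0$, every segment is continuous, and Theorem 2(II) contains the original assertion.
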